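\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{\bar{\mathfrak{p}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\cyc}{\mathrm{cyc}}
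\newcommand{\et}{\mathrm{\acute{e}t}}

\title{On the nontriviality and the surjectivity of elliptic Soul\'e characters: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of Ishii's criteria for the elliptic Soul\'e characters of a once-punctured CM elliptic curve to be nontrivial or surjective. We compute in the multiplicative group of the ray class field $K(p^{\infty})$ modulo roots of unity. In this group the class number formula has no exceptional component, and all the criteria for surjectivity follow from it without Iwasawa theory or $K$-theory. The criterion for nontriviality follows by localizing Rubin's main conjecture at one prime.
\end{abstract}

\tableofcontents

\section{Introduction}\label{1}

In this paper, we simplify the proof of a theorem of Ishii \cite{Is} on the Kummer characters that describe the Galois action on the metabelian pro-$p$ fundamental group of a once-punctured CM elliptic curve.

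We begin with the model in genus zero. For odd $m \geq 3$, the Soul\'e character of weight $m$ is the Kummer character of the cyclotomic $p$-units $\prod_{a}(1-\zeta_{p^{n}}^{a})^{a^{m-1}}$, where $a$ runs over $(\Z/p^{n})^{\times}$. These characters give the coefficients of Ihara's power series for $\mathbb{P}^{1} \setminus \{0,1,\infty\}$ \cite{Ih}, \cite{IKY}. None of them vanishes, and the surjectivity of all of them is equivalent to Vandiver's conjecture for $p$; see \cite{IS}.

\medskip

Nakamura \cite{Na} found the corresponding characters in genus one. Let $K$ be an imaginary quadratic field with class number one and $w$ roots of unity, and let $E/K$ have complex multiplication by $O_{K}$. Take a prime $p \geq 5$ of potentially good ordinary reduction, that is, one which splits in $K$. Write $p=\pi\bar{\pi}$, $\p=(\pi)$ and $\pb=(\bar{\pi})$. Choose generators $(\omega_{1,n})_{n}$ and $(\omega_{2,n})_{n}$ of the $\p$-part and the $\pb$-part of $T_{p}(E)$, so that $p\omega_{i,n+1}=\omega_{i,n}$. Put
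\[
I \coloneqq \{ \m=(m_{1},m_{2}) \in \Z_{\geq 1}^{2} \mid \m \neq (1,1),\ m_{1} \equiv m_{2} \bmod w \}.
\]

\begin{definition}[Nakamura \cite{Na}, as normalized in \cite{Is}]\label{dfn:kappa}
For $\m \in I$, the \emph{elliptic Soul\'e character} $\kappa_{\m} \colon G_{K(E[p^{\infty}])}^{\mathrm{ab}} \to \Z_{p}$ is given modulo $p^{n}$ by the action on the $p^{n}$-th roots of
\[
\epsilon_{\m,n} \coloneqq \prod_{\substack{0 \leq a,b<p^{n} \\ p \nmid \gcd(a,b)}} \left( \prod_{k=0}^{n} \theta_{p}(a\omega_{1,n+1+k}+b\omega_{2,n+1+k})^{-p^{2k}} \right)^{a^{m_{1}-1}b^{m_{2}-1}}.
\]
Here $0^{0}=1$, and $\theta_{p}$ is the function \eqref{eq:theta_a} with $\fa=(p)$.
\end{definition}

Let $\chi_{1},\chi_{2} \colon G_{K} \to \Z_{p}^{\times}$ give the action on the two generators. We write $\Z_{p}(\m)$ for $\Z_{p}$ with the action $\chi_{1}^{m_{1}}\chi_{2}^{m_{2}}$, and $K(\fg)$ for the ray class field modulo $\fg$. The following is the main theorem of \cite{Is}, which we prove in full.

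\begin{theorem}[Ishii]\label{thm:main}
Let $\m \in I$.
\begin{enumerate}
\item If $H^{2}_{\et}(O_{K}[\frac{1}{p}],\Z_{p}(\m))$ is finite, then $\kappa_{\m} \neq 0$.
\item If $m_{1},m_{2} \geq 2$ and $\m \equiv (1,1) \bmod p-1$, then $\kappa_{\m}$ is not surjective.
\item The characters $\kappa_{\m}$ with $\m \in I$, $m_{1},m_{2} \geq 2$ and $\m \not\equiv (1,1) \bmod p-1$ are all surjective exactly when $K(p)$ has class number prime to $p$ and has only one prime above $\p$.
\item If $m>1$ and $m \equiv 1 \bmod p-1$, then $\kappa_{(m,1)}$ and $\kappa_{(1,m)}$ are surjective.
\item The characters $\kappa_{(m,1)}$ with $(m,1) \in I$ are all surjective exactly when $K(\p)$ has class number prime to $p$. The same holds for the characters $\kappa_{(1,m)}$ and $K(\pb)$.
\end{enumerate}
\end{theorem}

The proof in \cite{Is} is the only earlier one that we know. Since then, Ishii and Goto \cite{IG} have factored the characters $\kappa_{(m,m)}$ into Bernoulli numbers and Soul\'e characters. Goto--Ishii \cite{GI} and Sano--Venjakob \cite{SV} have related the restriction of $\kappa_{\m}$ at $\p$ to $p$-adic $L$-values.

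Like Ishii, we rely on two theorems on elliptic units from Rubin's paper \cite{Ru}: the main conjecture and the class number formula. What becomes simpler is the passage from these theorems to Theorem \ref{thm:main}.

\medskip

The main change concerns surjectivity. In \cite{Is}, one obtains a unit of $K(p)$ by multiplying $\kappa_{\m}$ by a factor that depends on an auxiliary ideal. For $\m \equiv (0,0) \bmod p-1$ this factor is always divisible by $p$. That case is therefore treated by a separate argument. It uses the freeness of the maximal pro-$p$ Galois group of $K$ unramified outside $p$, a theorem of Ihara on its commutator subgroup, Soul\'e's finiteness theorem, and assertion (1), hence also the main conjecture.

We work instead with the lattice
\[
\left( O_{K(p^{\infty})}^{\times}/\text{roots of unity} \right)^{\Gal(K(p^{\infty})/K(p))}.
\]
It contains the units of $K(p)$, modulo torsion, with index $p$, and this index cancels the factor $p$ above. The class number formula then takes the same form for every character (Proposition \ref{prp:index}), and (2)--(5) can be read off from it. None of the results just listed is needed for (2)--(5).

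There are two further changes. The case-by-case computations of \cite[\S 3]{Is} are replaced by the identity \eqref{eq:scaling} and inclusion-exclusion. For (1), we show that elliptic units span $H^{1}_{\et}(O_{K}[\frac{1}{p}],\Q_{p}(\m))$, by localizing two exact sequences. This avoids the two-variable module of elliptic units, the control theorem \cite[Theorem 7.7]{Ru} and the adaptation of \cite[Proposition 5.2.5]{Ki}, all of which enter \cite[\S 4.1]{Is}.

\begin{remark}
(1) From \cite{Is} we keep the choice of the two inputs, the tower $L$ of Section \ref{4}, and the use of norm relations in Lemma \ref{lmm:generators} and \eqref{eq:euler}. Proposition \ref{prp:rewrite} (1) is Ishii's comparison formula with the auxiliary ideal removed. No statement of \cite{Is} is assumed.

(2) The description of $\kappa_{\m}$ by values of the fundamental theta function is Nakamura's original one. It is also used in \cite{IG} and \cite{GI}, where these values are taken in the $p$-adic completion of $K(p^{\infty})^{\times}$. Twisting norm compatible units is due to Soul\'e \cite{So1}, \cite{So2}. Descent through Iwasawa cohomology is a standard method; see Kato \cite{Ka} and Kings \cite{Ki}. Lemma \ref{lmm:lattice} is related to Stark's use of roots of units that generate abelian extensions of the base field \cite{St}.
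\end{remark}

Section \ref{2} collects what we need on theta values and states the two inputs. Section \ref{3} rewrites $\epsilon_{\m,n}$. Assertion (1) is proved in Section \ref{4}, and assertions (2)--(5) in Section \ref{5}. These last two sections are independent of each other.

\section*{Notations}

We keep the notation of Section \ref{1}, and put $P_{n} \coloneqq \omega_{1,n}+\omega_{2,n}$.

\medskip

{\bf Indexes.} We write $\one=(1,1)$ and $\chi^{\m}=\chi_{1}^{m_{1}}\chi_{2}^{m_{2}}$. Thus $\chi_{\cyc} \coloneqq \chi^{\one}$ is the cyclotomic character. Let $i_{1},i_{2} \colon O_{K} \to \Z_{p}$ be the embeddings given by $\p$ and $\pb$. They differ by complex conjugation. Once $\m \in I$ is given, we set
\[
\rho \coloneqq \chi^{\m-\one}, \qquad r(\beta) \coloneqq i_{1}(\beta)^{m_{1}-1}i_{2}(\beta)^{m_{2}-1} \quad (\beta \in O_{K}).
\]

{\bf Ray Class Fields.} An ideal $\fa=(\alpha)$ has norm $N\fa$ and Artin symbol $\sigma_{\fa}$. We identify $\Gal(K(\fg)/K)$ with $(O_{K}/\fg)^{\times}/O_{K}^{\times}$ by $\sigma_{\fa} \mapsto \alpha$. Let $F \coloneqq K(p^{\infty})$, the maximal abelian extension of $K$ unramified outside $p$. By the theory of complex multiplication, $G_{F}$ acts on $E[p^{\infty}]$ through $O_{K}^{\times}$, and the resulting identification
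\[
G \coloneqq \Gal(F/K)=(\Z_{p}^{\times} \times \Z_{p}^{\times})/O_{K}^{\times}
\]
is induced by $(\chi_{1},\chi_{2})$. The two factors are the inertia groups at $\p$ and $\pb$. For $\m \in I$, both $\chi^{\m}$ and $\rho$ are characters of $G$.

Put $u \coloneqq i_{1}(\bar{\pi})=i_{2}(\pi) \in \Z_{p}^{\times}$, which is not a root of unity, and let $\phi \in G$ be the class of $(u,u)$. It restricts to $\sigma_{\pb}$ on $K(\p^{n})$ and to $\sigma_{\p}$ on $K(\pb^{n})$. So $\phi$ is a Frobenius element at both primes above $p$.

\medskip

{\bf Multiplicative Groups.} Let $\mu(M)$ be the group of roots of unity of a field $M$. We write the torsion-free $G$-module
\[
W \coloneqq F^{\times}/\mu(F)
\]
additively, and denote the class of $y$ by $[y]$. Since $\mu(F)$ is $p$-divisible, $W/p^{n}=F^{\times}/F^{\times p^{n}}$. For finite extensions $M \subset M'$ of $K$ in $F$, the norm $\Nm_{M'/M}=\sum_{\sigma \in \Gal(M'/M)}\sigma$ is defined on all elements of $W$ fixed by $\Gal(F/M')$.

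\section{Preliminaries on theta values and elliptic units}\label{2}

In this section, we attach an element of $W$ to each $p$-power torsion point of $E$, and express elliptic units through these elements.

\subsection{The function $\Theta$}\label{2.1}

Fix a model $y^{2}=4x^{3}-g_{2}x-g_{3}$ of $E$ over $K$, with discriminant $\Delta_{E}$ and period lattice $\mathcal{L}$. Let $\sigma_{\mathcal{L}}$ be the Weierstrass sigma function and $\eta$ the $\mathbb{R}$-linear extension of the quasi-period map. The fundamental theta function is
$\theta(z) \coloneqq \Delta_{E}\,e^{-6\eta(z)z}\sigma_{\mathcal{L}}(z)^{12}$.
It is invariant under $O_{K}^{\times}$. For $\lambda \in \mathcal{L}$ and a nontrivial ideal $\fa=(\alpha)$, it satisfies
\begin{gather}
\theta(z+\lambda)=\theta(z)\,e^{6(\eta(\lambda)z-\eta(z)\lambda)}, \label{eq:period} \\
\frac{\theta(z)^{N\fa}}{\theta(\alpha z)}=\theta_{\fa}(z) \coloneqq \alpha^{-12}\Delta_{E}^{N\fa-1}\prod_{R \in E[\fa] \setminus O}(x(z)-x(R))^{-6}, \label{eq:theta_a} \\
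\frac{\theta(z+z')\theta(z-z')}{\theta(z)^{2}\theta(z')^{2}}=\Delta_{E}^{-2}(x(z)-x(z'))^{12}. \label{eq:addition}
\end{gather}
The first and the last of these come from the transformation law and the addition formula of $\sigma_{\mathcal{L}}$. The second is in \cite[II.2.3]{dS}.

The \emph{order} of a torsion point of $E$ will mean its annihilator in $O_{K}$. We call an ideal $\fg$ \emph{admissible} if $O_{K}^{\times}$ injects into $O_{K}/\fg$. As $p \geq 5$, nonzero multiples of $\p$ or $\pb$ are admissible.

\begin{proposition}[{\cite[II.2.3--II.2.5]{dS}}]\label{prp:classical}
Let $\fa$ be a nontrivial ideal prime to $6$.
\begin{enumerate}
\item If $\beta \in O_{K}$ is prime to $\fa$, then $\prod_{R \in E[\beta]}\theta_{\fa}(z+R)=\theta_{\fa}(\beta z)$.
\item If $Q$ has order $\fn \neq (1)$ prime to $\fa$, then $\theta_{\fa}(Q) \in K(\fn)^{\times}$. If moreover $\fn=\fg\fl$ with $\fg$ admissible and $\fl=(l)$ prime, then $\Nm_{K(\fn)/K(\fg)}\theta_{\fa}(Q)$ equals $\theta_{\fa}(lQ)$ when $\fl \mid \fg$, and $\theta_{\fa}(lQ)^{1-\sigma_{\fl}^{-1}}$ when $\fl \nmid \fg$.
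\end{enumerate}
\end{proposition}

The next lemma lists known properties of Siegel units (cf.\ \cite{KL} and \cite[Lemma 2.3]{IG}). We include a proof for completeness.

\begin{lemma}\label{lmm:Theta}
If $z \in \C$ lifts $P \in E[p^{\infty}] \setminus O$, then $\theta(z) \in F^{\times}$, and $\Theta(P) \coloneqq [\theta(z)] \in W$ depends only on $P$. With $\Theta(O) \coloneqq 0$, the following hold.
\begin{enumerate}
\item $\Theta$ is invariant under $O_{K}^{\times}$, and $\sigma\Theta(P)=\Theta(\sigma P)$ for $\sigma \in G_{K}$.
\item If $\beta \in O_{K}$ divides $p$, then $\sum_{\beta Q=P}\Theta(Q)$ equals $\Theta(P)$ for $P \neq O$, and $12[\beta]$ for $P=O$.
\item If $(p^{n})=\beta\fg$ with $\beta \in O_{K}$ and $\fg \neq (1)$ an ideal, then
\[
\Nm_{K(p^{n})/K(\fg)}\Theta(P_{n})=
\begin{cases}
\Theta(\beta P_{n}) & \text{if } (p) \mid \fg, \\
(1-\phi^{-1})\Theta(\beta P_{n}) & \text{otherwise.}
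\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:period} and Legendre's relation, a change of lift multiplies $\theta(z)$ by an element of $\mu_{p^{\infty}} \subset F$. Let $q(P)$ be the class of $\theta(z)$ in $\C^{\times}/F^{\times}$, written additively, and let $q(O)=0$. The right-hand sides of \eqref{eq:theta_a} and \eqref{eq:addition} are defined over $K$ and invariant under $O_{K}^{\times}$. So their values at $p$-power torsion points lie in $F$, and
\[
q(P+Q)+q(P-Q)=2q(P)+2q(Q) \qquad (P,Q \in E[p^{\infty}]).
\]
Here we use \eqref{eq:theta_a} with $\alpha=2$ if $P=\pm Q$, and the evenness of $q$ if $P=O$. The symmetric function $b(P,R) \coloneqq q(P+R)-q(P-R)$ therefore satisfies
\[
b(P+Q,R)+b(P-Q,R)=2b(P,R)=b(2P,R).
\]
As $2$ is invertible on $E[p^{\infty}]$, the function $b$ is biadditive. A biadditive function on a divisible torsion group is zero. Hence $q(2P)=b(P,P)=0$ for all $P$, and $\Theta$ is well defined.

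Now let $p^{n}$ kill all the points involved, and take an integer $c>1$ with $c \equiv 1 \bmod 6p^{n}$. Then \eqref{eq:theta_a} gives $[\theta_{c}(P)]=(c^{2}-1)\Theta(P)$ for $P \in E[p^{n}] \setminus O$. Since $W$ is torsion-free, linear relations pass from $\theta_{c}$ to $\Theta$. So (1) holds because $\theta_{c}$ is defined over $K$ and is $O_{K}^{\times}$-invariant, while (2) and (3) follow from Proposition \ref{prp:classical}. For $P=O$ in (2), we use
\[
\prod_{R \in E[\beta] \setminus O}\theta_{c}(R)=\lim_{z \to 0}\frac{\theta_{c}(\beta z)}{\theta_{c}(z)}=\beta^{12(c^{2}-1)}. \qedhere
\]
\end{proof}

Let $P \in E[p^{\infty}] \setminus O$ have order $\fg$. By (1), the element $\Theta(P)$ is fixed by $\Gal(F/K(\fg))$, and its conjugates are the values of $\Theta$ at the points of order $\fg$. For $\fa$ prime to $\fg$, formula \eqref{eq:theta_a} becomes
\begin{equation}\label{eq:smoothing}
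[\theta_{\fa}(P)]=(N\fa-\sigma_{\fa})\Theta(P).
\end{equation}

\subsection{Rubin's elliptic units}\label{2.2}

\begin{definition}[{\cite[\S 1]{Ru}}]
For a finite abelian extension $M/K$, let $C(M) \subset O_{M}^{\times}$ be generated by $\mu(M)$ and the elements
\[
\left( \Nm_{K(\fn)/K(\fn) \cap M}\,\theta_{\fa}(Q) \right)^{\sigma-1}.
\]
Here $Q$ is a torsion point of admissible order $\fn$, the nontrivial ideal $\fa$ is prime to $6\fn$, and $\sigma \in \Gal(M/K)$.
\end{definition}

Rubin takes twelfth roots of $\theta_{\fa}$, which makes no difference after tensoring with $\Z_{p}$. We state our two inputs under the standing assumptions on $K$ and $p$.

\begin{theorem}[Class number formula {\cite[Theorem 1.3]{Ru}}]\label{thm:cnf}
If $M/K$ is abelian of degree prime to $p$, then the class number of $M$ and the index $[O_{M}^{\times}:C(M)]$ have the same $p$-part.
\end{theorem}

\begin{theorem}[Main conjecture {\cite[Theorem 4.1 (i)]{Ru}}]\label{thm:mc}
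Let $L/K$ be an abelian extension whose group is the product of $\Z_{p}$ and a finite group of order prime to $p$. Let $\mathcal{A}$, $\mathcal{E}$ and $\mathcal{C}$ be the inverse limits, under norms, of $\mathrm{Cl}(M) \otimes \Z_{p}$, $O_{M}^{\times} \otimes \Z_{p}$ and $C(M) \otimes \Z_{p}$ over the finite extensions $M$ of $K$ in $L$. Then the finitely generated torsion $\Z_{p}[[\Gal(L/K)]]$-modules $\mathcal{A}$ and $\mathcal{E}/\mathcal{C}$ have the same characteristic ideal.
\end{theorem}

\begin{lemma}\label{lmm:generators}
Let $K \subset M \subset K(p^{n})$. The image of $C(M)$ in $W$ lies in the $G$-module generated by the elements
\[
(N\fa-\sigma_{\fa})\,\Nm_{K(\fg)/K(\fg) \cap M}\,\Theta(P),
\]
where $P \in E[p^{n}] \setminus O$ has order $\fg$, and $\fa$ is prime to $\fg$.
\end{lemma}

\begin{proof}
Take a generator attached to $Q$, $\fn$ and $\fa$, and put $\fg=\gcd(\fn,p^{n})$. Comparing conductors gives $K(\fn) \cap M=K(\fg) \cap M$. If $\fg=(1)$, this field is $K$, and $\sigma-1$ kills the norm. Otherwise, remove the prime factors of $\fn\fg^{-1}$ one at a time by Proposition \ref{prp:classical} (2). This places $\Nm_{K(\fn)/K(\fg)}\theta_{\fa}(Q)$ in the Galois module generated by $\theta_{\fa}(P)$, for a point $P$ of order $\fg$. Now apply \eqref{eq:smoothing}.
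\end{proof}

\section{Rewriting the characters}\label{3}

In this section, we express $\epsilon_{\m,n}$ as a twisted norm of one value of $\Theta$. Fix $\m \in I$. We have $\epsilon_{\m,n} \in F^{\times}$, and $[K(E[p^{\infty}]):F]$ divides $w$, which is prime to $p$. So Kummer theory gives
\begin{equation}\label{eq:kummer}
\begin{aligned}
\kappa_{\m}=0 &\iff [\epsilon_{\m,n}]=0 \text{ in } W/p^{n} \text{ for all } n, \\
\kappa_{\m} \text{ is surjective} &\iff [\epsilon_{\m,1}] \neq 0 \text{ in } W/p.
\end{aligned}
\end{equation}
Fix $n \geq 1$. If $\rho \bmod p^{n}$ factors through a finite quotient $\Gal(M/K)$ of $G$, put
\[
\Tw_{M} \coloneqq \sum_{\sigma \in \Gal(M/K)}\rho(\sigma)\sigma \colon\ W^{\Gal(F/M)} \to W/p^{n}.
\]
Note that $1-r(p)=1-p^{m_{1}+m_{2}-2}$ is a $p$-adic unit.

\begin{proposition}\label{prp:rewrite}\hfill
\begin{enumerate}
\item In $W/p^{n}$, we have
\[
w\,\Tw_{K(p^{n})}\Theta(P_{n})=\frac{(1-r(\pi))(1-r(\bar{\pi}))}{1-r(p)}\,[\epsilon_{\m,n}].
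\]
\item If $m_{2}=1$, then $w\,\Tw_{K(\p)}\Theta(\omega_{1,1})=r(\bar{\pi})[\epsilon_{\m,1}]$ in $W/p$. If $m_{1}=1$, then $w\,\Tw_{K(\pb)}\Theta(\omega_{2,1})=r(\pi)[\epsilon_{\m,1}]$ in $W/p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X=E[p^{n}]$, and define $f \colon X \to \Z/p^{n}$ by $f(a\omega_{1,n}+b\omega_{2,n})=a^{m_{1}-1}b^{m_{2}-1}$. Then $f(O)=0$ and $f(\beta P)=r(\beta)f(P)$. For a subset $Z \subset X$, put
\[
s(Z) \coloneqq \sum_{P \in Z}f(P)\Theta(P) \in W/p^{n}.
\]
If $\beta$ divides $p$, then $E[\beta] \subset X$, and Lemma \ref{lmm:Theta} (2) gives
\begin{equation}\label{eq:scaling}
s(\beta X)=\sum_{Q \in X}f(\beta Q)\Theta(Q)=r(\beta)s(X).
\end{equation}

Let $Q_{j}=a\omega_{1,j}+b\omega_{2,j}$ with $p \nmid \gcd(a,b)$. By \eqref{eq:theta_a}, we have $[\theta_{p}(Q_{j+1})]=p^{2}\Theta(Q_{j+1})-\Theta(Q_{j})$. So the inner product in Definition \ref{dfn:kappa} telescopes to $\Theta(Q_{n})-p^{2n+2}\Theta(Q_{2n+1})$, and
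\[
[\epsilon_{\m,n}]=s(X \setminus pX)=(1-r(p))s(X).
\]
By Lemma \ref{lmm:Theta} (1), the left-hand side of (1) is the value of $s$ on the set $X \setminus (\pi X \cup \bar{\pi}X)$ of points of order $(p^{n})$. Since $\pi X \cap \bar{\pi}X=pX$, this value is
\[
(1-r(\pi)-r(\bar{\pi})+r(p))s(X)=(1-r(\pi))(1-r(\bar{\pi}))s(X).
\]
This proves (1). If $n=1$ and $m_{2}=1$, then $[\epsilon_{\m,1}]=s(X)$ and
$w\,\Tw_{K(\p)}\Theta(\omega_{1,1})=s(E[\p])=s(\bar{\pi}X)$. So (2) follows from \eqref{eq:scaling}, the case $m_{1}=1$ being symmetric.
\end{proof}

\section{Nontriviality of the characters}\label{4}

This section contains the proof of Theorem \ref{thm:main} (1). Fix $\m \in I$. Let $L_{n} \subset K(p^{n})$ be the field cut out by $\rho \bmod p^{n}$, and let $L=\bigcup_{n}L_{n}$. We will use repeatedly that $\rho(\phi)=u^{m_{1}+m_{2}-2}$ is not a root of unity.

\begin{lemma}\label{lmm:multiple}
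For $y \in C(L_{n})$, the element $(1-\rho(\phi))\Tw_{L_{n}}[y]$ of $W/p^{n}$ is a multiple of $[\epsilon_{\m,n}]$.
\end{lemma}

\begin{proof}
Let $P \in E[p^{n}] \setminus O$ have order $\fg$. By Lemma \ref{lmm:Theta} (3), the element $(1-\phi^{-1})\Theta(P)$ lies in $\Z[G]\,\Nm_{K(p^{n})/K(\fg)}\Theta(P_{n})$. The norm from $K(p^{n})$ to $K(\fg) \cap L_{n}$ factors through $L_{n}$. Hence Lemma \ref{lmm:generators} gives
\[
(1-\phi^{-1})[y] \in \Z[G]\,\Nm_{K(p^{n})/L_{n}}\Theta(P_{n}).
\]
Apply $\Tw_{L_{n}}$. Since $\Tw_{L_{n}} \circ \sigma=\rho(\sigma)^{-1}\Tw_{L_{n}}$ and $\Tw_{L_{n}} \circ \Nm_{K(p^{n})/L_{n}}=\Tw_{K(p^{n})}$, the lemma follows from Proposition \ref{prp:rewrite} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
The character $\rho$ identifies $\Gal(L/K)$ with an open subgroup of $\Z_{p}^{\times}$. So Theorem \ref{thm:mc} applies to $L$, and $\Gal(L/K)$ has a topological generator $\gamma$. Let $\Lambda=\Z_{p}[[\Gal(L/K)]]$. The kernel $\fq$ of $\rho^{-1} \colon \Lambda \to \Z_{p}$ is a prime of height one, generated by the non-zero-divisor $t=\gamma-\rho(\gamma)^{-1}$. It contains neither $p$ nor $\phi-1$.

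Let $\sigma \in G_{K}$ act on $\Lambda$ as multiplication by $\sigma^{-1}$. We then have an exact sequence of Galois modules $0 \to \Lambda(1) \xrightarrow{t} \Lambda(1) \to \Z_{p}(\m) \to 0$. Put
\[
H^{i} \coloneqq H^{i}_{\et}(O_{K}[\tfrac{1}{p}],\Z_{p}(\m)), \qquad
\mathbf{H}^{i} \coloneqq H^{i}_{\et}(O_{K}[\tfrac{1}{p}],\Lambda(1))=\varprojlim_{n}H^{i}_{\et}(O_{L_{n}}[\tfrac{1}{p}],\Z_{p}(1)).
\]
The last equality is Shapiro's lemma, and each $\mathbf{H}^{i}$ is finitely generated over $\Lambda$ (see \cite[\S\S 4.2, 8.4]{Ne}). There are two exact sequences of $\Lambda$-modules:
\begin{gather}
\mathbf{H}^{1} \xrightarrow{\ \mathrm{sp}\ } H^{1} \to \mathbf{H}^{2} \xrightarrow{\ t\ } \mathbf{H}^{2} \to H^{2}, \label{eq:les} \\
0 \to \mathcal{E} \to \mathbf{H}^{1} \to \mathcal{Y} \to \mathcal{A} \to \mathbf{H}^{2}. \label{eq:units}
\end{gather}
The first is the long exact sequence of cohomology. In the second, $\mathcal{Y}$ is the limit of the free $\Z_{p}$-modules on the primes of $L_{n}$ above $p$. To obtain it, use Kummer theory to identify $H^{1}_{\et}(O_{L_{n}}[\frac{1}{p}],\Z_{p}(1))$ with $O_{L_{n}}[\frac{1}{p}]^{\times} \otimes \Z_{p}$ and to embed $\mathrm{Pic}(O_{L_{n}}[\frac{1}{p}]) \otimes \Z_{p}$ in $H^{2}_{\et}(O_{L_{n}}[\frac{1}{p}],\Z_{p}(1))$. The divisor sequence for $p$-units then gives \eqref{eq:units} at each level, and inverse limits of compact groups are exact.

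Assume that $H^{2}$ is finite, and localize at $\fq$. By \eqref{eq:les}, the group $\mathbf{H}^{2}/t$ is finite, so $\mathbf{H}^{2}_{\fq}=0$ by Nakayama's lemma. Also $\mathcal{Y}_{\fq}=0$, because $\phi$ fixes every prime above $p$. Thus \eqref{eq:units} gives $\mathcal{A}_{\fq}=0$ and $\mathcal{E}_{\fq}=\mathbf{H}^{1}_{\fq}$. By Theorem \ref{thm:mc}, we get $\mathcal{C}_{\fq}=\mathbf{H}^{1}_{\fq}$. Returning to \eqref{eq:les}, we see that $\mathrm{sp}(\mathcal{C})$ spans $H^{1} \otimes_{\Z_{p}} \Q_{p}$. This space is nonzero, since Tate's Euler characteristic formula \cite[(8.7.4)]{NSW} gives $\sum_{i=0}^{2}(-1)^{i}\,\mathrm{rank}\,H^{i}=-1$. So there is $y=(y_{n})_{n} \in \mathcal{C}$ such that $\mathrm{sp}(y)$ is not torsion.

The kernel of the restriction map $H^{1} \to \mathrm{Hom}(G_{F},\Z_{p}(\m))$ is $H^{1}(G,\Z_{p}(\m))$. As $G$ is abelian, this group is killed by $\chi^{\m}(\phi)-1=u^{m_{1}+m_{2}}-1 \neq 0$. Hence $(1-\rho(\phi))\,\mathrm{sp}(y)$ restricts to a nonzero character of $G_{F}$. Modulo $p^{n}$, the class $\mathrm{sp}(y)$ is the corestriction from $L_{n}$ of the Kummer class of $y_{n}$, where we identify $\mu_{p^{n}}$ with $\Z/p^{n}(\m)$ over $L_{n}$. Its restriction to $F$ is therefore the Kummer class of $\Tw_{L_{n}}[y_{n}]$. It follows that $(1-\rho(\phi))\Tw_{L_{n}}[y_{n}] \neq 0$ in $W/p^{n}$ for some $n$. By Lemma \ref{lmm:multiple} and \eqref{eq:kummer}, we conclude that $\kappa_{\m} \neq 0$.
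\end{proof}

\section{Surjectivity of the characters}\label{5}

In this section, we restate the class number formula in terms of $\Theta$ and deduce Theorem \ref{thm:main} (2)--(5).

Write $G=\Gamma \times \Delta$, where $\Gamma=\Gal(F/K(p))=(1+p\Z_{p})^{2}$ and $\Delta=\mu_{p-1}^{2}/O_{K}^{\times} \cong \Gal(K(p)/K)$. We regard a character $\psi \colon \Delta \to \Z_{p}^{\times}$ as a character of $G$ trivial on $\Gamma$. Let $e_{\psi} \in \Z_{p}[\Delta]$ be its idempotent, and let a superscript $\psi$ denote the image of $e_{\psi}$. Put $\psi_{\cyc} \coloneqq \chi_{\cyc}|_{\Delta}$ and
\[
j_{\psi} \coloneqq
\begin{cases}
p & \text{if } \psi=\psi_{\cyc}, \\
1 & \text{otherwise.}
\end{cases}
\]
Since $\chi_{\cyc}(\Gamma)=1+p\Z_{p}$, the values of $\chi_{\cyc}-\psi$ on $G$ generate the ideal $j_{\psi}\Z_{p}$.

\subsection{The class number formula over $F$}\label{5.1}

Consider the submodules
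\[
U \coloneqq \left( O_{K(p)}^{\times}/\mu(K(p)) \right) \otimes \Z_{p} \quad \subset \quad V \coloneqq \left( O_{F}^{\times}/\mu(F) \right)^{\Gamma} \otimes \Z_{p}
\]
of the torsion-free module $W \otimes \Z_{p}$. By Dirichlet's unit theorem \cite[(8.7.2)]{NSW}, $U^{\psi}$ is free of rank one for $\psi \neq 1$, and is zero for $\psi=1$.

\begin{lemma}\label{lmm:lattice}
The map $V/p \to W/p$ is injective, and $U^{\psi}=j_{\psi}V^{\psi}$ for every $\psi$. In particular, $V^{\psi} \cong \Z_{p}$ for $\psi \neq 1$.
\end{lemma}

\begin{proof}
Let $v \in W$. If $pv$ is the class of a unit, then so is $v$. If $pv$ is fixed by $\Gamma$, then so is $v$, because $W$ is torsion-free. This proves the injectivity.

Taking $\Gamma$-cohomology of the sequence $1 \to \mu(F) \to O_{F}^{\times} \to O_{F}^{\times}/\mu(F) \to 1$ embeds $V/U$ in $H^{1}(\Gamma,\mu_{p^{\infty}})$. As $G$ is abelian, it acts on this group through $\chi_{\cyc}$. But $\Gamma$ acts trivially on its own cohomology. So $p$ kills $V/U$, and $\Delta$ acts on it through $\psi_{\cyc}$. In other words, $j_{\psi}V^{\psi} \subset U^{\psi}$.

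It remains to show that $U^{\psi} \subset pV$ for $\psi=\psi_{\cyc}$. Modulo $pU$, an element of $U^{\psi}$ is represented by a unit $y$ of $K(p)$ whose class modulo $p$-th powers lies in the $\psi_{\cyc}$-part. By Kummer theory, $K(p)(y^{1/p})$ is Galois over $K$, and its group is a central extension of $\Delta$ by a group of order dividing $p$. Since $p \nmid |\Delta|$, this group is abelian. The extension is also unramified outside $p$. Hence $y^{1/p} \in F$, and $[y] \in pV$ by the injectivity.
\end{proof}

For $\psi \neq 1$, define
\[
\Theta_{\psi} \coloneqq e_{\psi}\Theta(\omega_{1,1}), \quad e_{\psi}\Theta(\omega_{2,1}) \quad \text{or} \quad e_{\psi}\Theta(P_{1}),
\]
according as $\psi$ has conductor $\p$, $\pb$ or $(p)$. We have $\bar{\pi}P_{1}=u\omega_{1,1}$, so Lemma \ref{lmm:Theta} (3) gives $\Nm_{K(p)/K(\p)}\Theta(P_{1})=(\phi-1)\Theta(\omega_{1,1})$, and likewise for $\pb$. Therefore
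\begin{equation}\label{eq:euler}
(p-1)\,e_{\psi}\Theta(P_{1})=
\begin{cases}
0 & \text{if } \psi=1, \\
(\psi(\phi)-1)\Theta_{\psi} & \text{if } \psi \text{ has conductor } \p \text{ or } \pb.
\end{cases}
\end{equation}

\begin{proposition}\label{prp:index}
Let $M$ be $K(\p)$, $K(\pb)$ or $K(p)$, and let $\psi$ run over the nontrivial characters of $\Gal(M/K)$. Then $\Theta_{\psi} \in V^{\psi}$, and the $p$-part of the class number of $M$ is
\[
\prod_{\psi}\,[V^{\psi}:\Z_{p}\Theta_{\psi}].
\]
In particular, this class number is prime to $p$ if and only if every $\Theta_{\psi}$ is nonzero in $W/p$.
\end{proposition}

\begin{proof}
Let $C$ be the image of $C(M) \otimes \Z_{p}$ in $U$, and let $\ff$ be the conductor of $\psi$. We claim that $C^{\psi}=j_{\psi}\Z_{p}\Theta_{\psi}$.

Apply $e_{\psi}$ to an element listed in Lemma \ref{lmm:generators}, with $n=1$. The result is zero unless $\ff \mid \fg$. If $\ff \mid \fg$, it is a multiple of $(N\fa-\psi(\sigma_{\fa}))\Theta_{\psi}$, where we use \eqref{eq:euler} when $\ff \neq \fg$. For $\psi=\psi_{\cyc}$, we have $\ff=(p)$ and $N\fa \equiv \psi(\sigma_{\fa}) \bmod p$. So $C^{\psi} \subset j_{\psi}\Z_{p}\Theta_{\psi}$ in all cases.

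Conversely, let $P$ be the point in the definition of $\Theta_{\psi}$, and let $\fa$ be prime to $6p$. Since $K(\ff) \subset M$, we have $\theta_{\fa}(P)^{\sigma-1} \in C(M)$. By \eqref{eq:smoothing}, the module $C^{\psi}$ contains
\[
(\psi(\sigma)-1)\,(\chi_{\cyc}(\sigma_{\fa})-\psi(\sigma_{\fa}))\,\Theta_{\psi}.
\]
The first factor is a unit for some $\sigma$. The second generates $j_{\psi}\Z_{p}$ for some $\fa$, since the Artin symbols are dense in $G$. This proves the claim.

By Lemma \ref{lmm:lattice}, the inclusion $C^{\psi} \subset U^{\psi}$ now reads $j_{\psi}\Z_{p}\Theta_{\psi} \subset j_{\psi}V^{\psi}$. Cancelling $j_{\psi}$, we obtain $\Theta_{\psi} \in V^{\psi}$ and
\[
[U^{\psi}:C^{\psi}]=[V^{\psi}:\Z_{p}\Theta_{\psi}].
\]
As $\mu(M) \subset C(M)$, the product of the left-hand sides is the $p$-part of $[O_{M}^{\times}:C(M)]$. So the formula follows from Theorem \ref{thm:cnf}. The last assertion holds because $V^{\psi} \cong \Z_{p}$ and $V/p$ injects into $W/p$.
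\end{proof}

\subsection{The criteria for surjectivity}\label{5.2}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)--(5)]
For $\m \in I$, let $\psi=\chi^{\one-\m}|_{\Delta}$. It is trivial exactly when $\m \equiv \one \bmod p-1$. For $n=1$, each operator $\Tw$ in Proposition \ref{prp:rewrite} is a unit multiple of $e_{\psi}$. Moreover, $p \mid r(\pi)$ exactly when $m_{1} \geq 2$, and $p \mid r(\bar{\pi})$ exactly when $m_{2} \geq 2$. So that proposition and \eqref{eq:kummer} give
\begin{equation}\label{eq:criterion}
\kappa_{\m} \text{ is surjective} \iff e_{\psi}\Theta(P) \neq 0 \text{ in } W/p, \quad \text{where }
P=
\begin{cases}
P_{1} & \text{if } m_{1},m_{2} \geq 2, \\
\omega_{1,1} & \text{if } m_{2}=1, \\
\omega_{2,1} & \text{if } m_{1}=1.
\end{cases}
\end{equation}

(2) Here $\psi=1$, so $e_{\psi}\Theta(P_{1})=0$ by \eqref{eq:euler}.

\medskip

(3) As $\m$ varies, $\psi$ runs over all nontrivial characters of $\Delta$. By \eqref{eq:euler} and \eqref{eq:criterion}, the characters $\kappa_{\m}$ in question are all surjective if and only if
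\begin{itemize}
\item[(a)] $\Theta_{\psi} \neq 0$ in $W/p$ for every $\psi \neq 1$, and
\item[(b)] $\psi(\phi) \neq 1$ for every $\psi$ of conductor $\p$ or $\pb$.
\end{itemize}
By Proposition \ref{prp:index}, condition (a) says that $K(p)$ has class number prime to $p$. The groups $\Gal(K(\p)/K)$ and $\Gal(K(\pb)/K)$ are both $\mathbb{F}_{p}^{\times}/\mu_{w}$, and $\phi$ maps to $u$ in each. So (b) says that $\phi$ generates $\Gal(K(\pb)/K)$, which is the quotient of $\Delta$ by the inertia group at $\p$. As $\phi$ is a Frobenius element at $\p$, this means that $K(p)$ has only one prime above $\p$.

\medskip

(4) By symmetry, we may take $\m=(m,1)$. Here $\psi=1$, and Lemma \ref{lmm:Theta} (2) gives
\[
(p-1)\,e_{\psi}\Theta(\omega_{1,1})=\sum_{Q \in E[\p]}\Theta(Q)=12[\pi].
\]
The extension $K(\pi^{1/p})/K$ has degree $p$, and it is not Galois because it does not contain $\mu_{p}$. So $\pi$ is not a $p$-th power in the abelian extension $F$, and $12[\pi] \neq 0$ in $W/p$.

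\medskip

(5) As $(m,1)$ runs over $I$, the character $\psi$ runs over all characters of $\Gal(K(\p)/K)$. The case $\psi=1$ is covered by (4). For $\psi \neq 1$, the element in \eqref{eq:criterion} is $\Theta_{\psi}$. So the assertion is Proposition \ref{prp:index} for $M=K(\p)$. The indices $(1,m)$ correspond in the same way to $M=K(\pb)$.
\end{proof}

\end{document}
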